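\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Spinor gravity beyond lowest order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinor gravity with global Lorentz symmetry passes the solar system tests only if one coupling
$\beta$ in its effective action is tiny. This coupling vanishes in the lowest order
Schwinger-Dyson equation, and a hidden symmetry has been conjectured to protect it. We identify
$\beta$ with the stiffness of a twisted vielbein and compute it in the next order, for a large
number of flavors. In four dimensions the result is strictly positive, whatever the shape of the
cutoff on the Dirac operator. For a family of polynomial actions with a small parameter the
computation is controlled, and $\beta$ is a positive definite quadratic form in the couplings. A
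cutoff independent nonlocal term shows in every even dimension $d\geq4$ that the hidden symmetry
is not a general property of spinor gravity.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A theory made of fermions alone has to explain why its composite vielbein obeys Einstein's
equations so accurately. In spinor gravity \cite{HW,SG,CW}, which builds on earlier ideas about
pregeometry \cite{Ak,AV}, the action is a diffeomorphism invariant polynomial in Grassmann fields.
The basic example, written here for $N$ flavors, is
\begin{equation}\label{SE}
S_E=\alpha\int d^dx\,\det\tilde E^m_\mu~,\qquad
\tilde E^m_\mu=\sum_{i=1}^N\tilde E^m_{i\mu}~,\qquad
\tilde E^m_{i\mu}=\frac12\big(\bar\psi_i\gamma^m\partial_\mu\psi_i
-\partial_\mu\bar\psi_i\gamma^m\psi_i\big).
\end{equation}
The vielbein is $E^m_\mu=\langle\tilde E^m_\mu\rangle/v$, with $v$ chosen such that
$E^m_\mu=\delta^m_\mu$ in flat space. Lorentz symmetry is only global. With $E=\det E^m_\mu$ the
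parity invariant effective action with two derivatives therefore has three couplings,
\begin{equation}\label{Gam2}
\Gamma_{(2)}=\frac\mu2\int d^dx\,E\Big\{-R
+\tau\big[D^\mu E^\nu_mD_\mu E^m_\nu-2D^\mu E^\nu_mD_\nu E^m_\mu\big]
+\beta D_\mu E^\mu_mD^\nu E^m_\nu\Big\},
\end{equation}
where $D_\mu$ contains the Levi-Civita connection for the world indices only. In four dimensions
$\mu>0$ is the squared reduced Planck mass. The post-Newtonian parameter is
$\gamma\approx1+\beta$, and observation requires $|\beta|\lesssim5\cdot10^{-5}$ \cite{SG,Cas}. For
$\beta=0$ one has the one-parameter teleparallel theory of Hayashi and Shirafuji \cite{HS}.

The viability of the proposal thus depends on $\beta$. It vanishes in one loop order \cite{HW}.
Wetterich \cite{CW} extended this result to the lowest order Schwinger-Dyson equation (SDE). He kept
the vielbein as the only local bilinear with an expectation value and used a given form of the
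spinor kinetic term. Hebecker and Wetterich \cite{HW} adopted the working hypothesis that
$\beta$ remains zero, or very small, in higher orders. They noticed that for $\beta=0$ the
antisymmetric vielbein fluctuation $\partial_\mu w_\nu-\partial_\nu w_\mu$ drops out of the
quadratic action, and suggested a hidden nonlinear symmetry. Such a symmetry is also considered in
the appendix of \cite{CW}.

To our knowledge $\beta$ has not been computed beyond lowest order. Beltr\'an Jim\'enez and
Dialektopoulos \cite{BD} showed that the shift of $w_\mu$ cannot be extended to the cubic vertices
of the action (\ref{Gam2}). This speaks against the hypothesis, but it is a classical statement
and does not tell whether a spinor theory generates $\beta$. The large $N$ computation of a
composite graviton in \cite{CEV} sums chains of one loop diagrams. Teleparallel matter loops
\cite{CKP} and the recent computation of the induced vielbein action in \cite{MMOUY} are also of
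one loop order. The latter again finds only totally antisymmetric torsion.

In this paper we compute the next order. Let $G(x)=\slashed x\,h(r)$, $r=|x|$, be the regularized
spinor propagator, and let $\lambda_{ik}$ be the four-spinor coupling between the flavors $i$ and
$k$ which results from an action of determinant type. For $d=4$ and large $N$ we find
\begin{equation}\label{main}
\mu\beta=2\pi^2\Big(3A+\frac83B\Big)\sum_{i\neq k}\lambda_{ik}^2
+2\pi^2\big(4A+2B\big)\sum_i\lambda_{ii}^2~,
\end{equation}
with
\begin{equation}\label{AB4}
A=\int_0^\infty dr\,r^5h^4~,\qquad
B=\int_0^\infty dr\,r^5h^2\Big(rh'+\frac32h\Big)^2 .
\end{equation}
This is strictly positive for every real profile $h$ and every nonzero real coupling. For the
action (\ref{SE}), eq.~(\ref{main}) is the result of the second order SDE. For a second family of
polynomial actions it is the complete leading term of an expansion in a small parameter, so that
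the outcome cannot be attributed to a truncation.

In sect.~\ref{twist} we introduce a vielbein whose action measures $\beta$ and nothing else. The
response of an arbitrary polynomial spinor action to this vielbein is given in
sect.~\ref{action}. In sect.~\ref{lowest} we derive $\beta=0$ for the lowest order SDE without
restricting the induced bilinears. We reduce the second order to one correlation function in
sect.~\ref{second} and evaluate it in sect.~\ref{correlation} and appendix~\ref{equal}.
Sect.~\ref{symmetry} extracts a cutoff independent term which violates the conjectured symmetry.
We estimate the size of $\beta$ in sect.~\ref{size} and conclude in sect.~\ref{conclusions}.

\section{Twisted vielbein}
\label{twist}

We work with Euclidean signature in an even dimension $d\geq4$. The $\psi_i$ are Dirac spinors with
$D_s=2^{d/2}$ components, the $\gamma^m$ are hermitean, and $\gamma^{mn\dots}$ are their
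antisymmetrized products. Indices $a,b$ always run from $3$ to $d$.

Consider a frame which is rotated in the $12$-plane by an angle $\varphi(x)$,
\begin{equation}\label{tw}
\gamma_mE^m_\mu=\tilde H\gamma_\mu\tilde H^{-1}~,\qquad
\tilde H=\exp\Big(\frac12\varphi\,\gamma^{12}\Big).
\end{equation}
The matrix $E^m_\mu$ is orthogonal. Hence $g_{\mu\nu}=\delta_{\mu\nu}$, $E=1$, $R=0$ and
$D_\mu=\partial_\mu$. The remaining contractions in eq.~(\ref{Gam2}) are
\begin{equation}
\partial_\mu E^m_\nu\,\partial_\mu E^m_\nu=2\,\partial_\mu\varphi\,\partial_\mu\varphi~,\qquad
\partial_\mu E^m_\nu\,\partial_\nu E^m_\mu=\partial_\mu E^m_\mu\,\partial_\nu E^m_\nu
=(\partial_1\varphi)^2+(\partial_2\varphi)^2 ,
\end{equation}
such that
\begin{equation}\label{stiff}
\Gamma_{(2)}=\mu\int d^dx\Big\{\tau\,\partial_a\varphi\,\partial_a\varphi
+\frac\beta2\big[(\partial_1\varphi)^2+(\partial_2\varphi)^2\big]\Big\}.
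\end{equation}
A gradient orthogonal to the plane of rotation measures $\tau$, and a gradient within the plane
measures $\beta$. We take $\varphi=\varphi(x^1)$ from now on. For the uniform twist
$\varphi=\kappa x^1$ the term of order $\kappa^2$ in the effective action per volume is
$\mu\beta\kappa^2/2$. Invariants with more derivatives contribute only higher powers of $\kappa$.

In other words, $\mu\beta$ is a helicity modulus in the sense of Fisher, Barber and Jasnow
\cite{FBJ}, and it can be computed in flat space. Frame rotations which cost no action for
$\beta=0$ are known from the work of Kopczy\'nski \cite{Ko}.

\section{Spinor action in a twisted frame}
\label{action}

The polynomial invariants of \cite{CW} contain $d$ first derivatives contracted with
$\epsilon^{\mu_1\dots\mu_d}$. They can be written as $S=\int L$, where the $d$-form $L$ is a
Lorentz invariant polynomial in $\psi,\bar\psi,d\psi,d\bar\psi$. Following \cite{CW} we use
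nonlinear spinor fields, $\psi=\tilde H\psi'$ and $\bar\psi=\bar\psi'\tilde H^{-1}$. Then
\begin{equation}
d\psi=\tilde H\Big(d\psi'+\frac12d\varphi\,\gamma^{12}\psi'\Big).
\end{equation}
The overall factors $\tilde H$ cancel in $L$ by global Lorentz invariance. Since
$d\varphi\wedge d\varphi=0$, the action is exactly linear in the twist,
\begin{equation}\label{lin}
S[\psi]=S[\psi']+\int d^dx\,\partial_1\varphi\;j[\psi'].
\end{equation}
Here $j=j^1{}_{12}$ is one component of the Noether current $j^\mu{}_{np}$ of the global Lorentz
transformations. For the vielbein bilinear of each flavor one has
\begin{equation}\label{XQ}
\tilde E^m_{i\mu}[\psi]=E^m_n\big(X^n_{i\mu}+\partial_\mu\varphi\,Q^n_i\big)~,\qquad
X^n_{i\mu}=\tilde E^n_{i\mu}[\psi']~,\qquad
Q^n_i=\frac12\bar\psi'_i\gamma^{n12}\psi'_i~.
\end{equation}
We note that $Q^1_i=Q^2_i=0$. Sums over all flavors are denoted by $X$ and $Q$.

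The generalized Dirac operator ${\cal D}$ of \cite{HW,CW} is the kernel of the quadratic action
$\int E\,E^\mu_m\tilde E^m_\mu$. From eq.~(\ref{XQ}) and $Q^1=0$ we infer
\begin{equation}\label{Dir}
{\cal D}=\tilde H\,\slashed\partial\,\tilde H^{-1}.
\end{equation}
Its spectrum does not depend on $\varphi(x^1)$. This is the one loop result $\beta=0$.

As in that computation, the cutoff has to be imposed on the Dirac operator. We may add a term
$\Delta S=\int E\,\bar\psi\,{\cal D}f(-{\cal D}^2/\Lambda^2)\psi$ with a real, rapidly growing
function $f$, or use a proper time cutoff. The Dirac operator of Einstein gravity also obeys
eq.~(\ref{Dir}) and would serve equally well. We use only two properties of the regularization.
First, in terms of $\psi'$ it is independent of $\varphi(x^1)$ and respects the symmetries of the
flat theory. Second, the propagator of a flavor in the chirally symmetric flat state has the form
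\begin{equation}\label{G}
G(x)=\langle\psi'(x)\bar\psi'(0)\rangle=\slashed x\,h(r),
\end{equation}
where $h$ is real, smooth and not identically zero, with $h$, $rh'$, $r^2h''$ of order $r^{-d}$
for large $r$. The profile $h$ is otherwise arbitrary.

\section{Schwinger-Dyson equation in lowest order}
\label{lowest}

The SDE is the stationarity condition of the two-particle irreducible effective action
\cite{LW,CJT}. We fix the vielbein by a Lagrange multiplier $J$. Then $\Gamma[E]$ is the stationary
value of
\begin{equation}\label{F}
F[G,J]=\Tr\ln G+\langle\Delta S\rangle_G+\Phi_1+\Phi_2+\dots
+\int d^dx\,J^\mu_m\big(vE^m_\mu-\langle\tilde E^m_\mu\rangle_G\big).
\end{equation}
The brackets denote Gaussian averages with propagator $G$, and $\Phi_l$ is the sum of the
two-particle irreducible vacuum diagrams with $l$ vertices. The first two terms are
\begin{equation}\label{Phi}
\Phi_1=\langle S\rangle_G~,\qquad
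\Phi_2=-\frac12\big\langle\big(S_{(4)}+S_{(6)}+\dots\big)^2\big\rangle_G~,
\end{equation}
where $S_{(l)}$ is the term with $l$ spinors in the Wick ordered expansion of $S$. The lowest order
SDE of \cite{CW} keeps only $\Phi_1$. By the second order SDE we mean the one which also keeps
$\Phi_2$. It includes the first contribution to the term called $Y_{\alpha\beta}$ in \cite{CW}.

We now use the variables $\psi'$, rotate $J$ accordingly, and put $\varphi=\kappa x^1$. The first
two terms in eq.~(\ref{F}) are independent of $\kappa$. In the vertices $S$ is replaced by
$S+\kappa\int j$, and the constraint reads
$\langle X^m_\mu+\kappa\delta^1_\mu Q^m\rangle=v\delta^m_\mu$. This problem is translation
invariant. Let $y=(G,J)$ and write $F=F_0+\kappa F_1+\kappa^2F_2+\dots$ for the functional per
volume. Expanding the stationary point as $y_0+\kappa y_1+\dots$ one obtains
\begin{equation}\label{sum}
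\mu\beta=2F_2(y_0)+F_1'(y_0)\,y_1~,\qquad F_0''(y_0)\,y_1=-F_1'(y_0).
\end{equation}
The term with $y_1$ accounts for all bilinears which the twist induces, and for all changes in the
spinor kinetic term.

Let $S$ be any polynomial action which is invariant under parity, charge conjugation, the phase
rotations of the individual flavors and the common chiral rotation. We expand around a Lorentz
invariant flat solution $y_0$ which preserves these symmetries. We will show that $\beta=0$ in
lowest order. In this order
\begin{equation}
F_2=0~,\qquad F_1=\langle j\rangle_G-J^1_m\langle Q^m\rangle_G~.
\end{equation}
At $y_0$ one has $J^\mu_m\sim\delta^\mu_m$ and $\langle Q^m\rangle=0$. Together with $Q^1=0$ this
implies that the last term has no first variation. The first variation of $\langle j\rangle_G$ is
the average, taken with $\delta G$, of the bilinear $j_{(2)}$. This bilinear results from
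contracting all but two of the spinors in $j$.

The bilinear part of $j^\mu{}_{np}$ is a third rank tensor under rotations and reflections. It is
diagonal in flavor and even under charge conjugation. By chiral symmetry it contains an odd number
of $\gamma$-matrices. Each of its two spinors carries at most one derivative, so there are three
cases.
\begin{itemize}
\item[(i)] Two derivatives are antisymmetrized, since $L$ is a differential form. The bilinear
$\partial_{[\rho}\bar\psi'M\partial_{\sigma]}\psi'$, with $M$ a constant matrix, is a total
derivative. Its average vanishes for translation invariant $\delta G$.
\item[(ii)] With one derivative the bilinear has an even number of indices and cannot form a third
rank tensor.
\item[(iii)] Without derivatives the candidates are $\bar\psi'_i\gamma^{\mu np}\psi'_i$ and
$\delta^{\mu[n}\bar\psi'_i\gamma^{p]}\psi'_i$. The second is odd under charge conjugation. The
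first vanishes for $(\mu,n,p)=(1,1,2)$.
\end{itemize}
We conclude that $F_1'(y_0)=0$, and eq.~(\ref{sum}) gives $\beta=0$. For this class of actions the
result of \cite{CW} therefore holds for the full lowest order SDE, with all exchange terms and all
bilinears included. The argument applies to arbitrary profiles $h$. Hence $\Phi_1$ and the
constraint do not contribute to $F_1'(y_0)$ in higher orders either.

\section{Schwinger-Dyson equation in second order}
\label{second}

A diagram with two vertices can carry a factor $\kappa$ at each vertex. Eqs.~(\ref{lin}) and
(\ref{Phi}) give
\begin{equation}\label{F2}
2F_2=-\sum_{l\geq4}\int d^dx\,\langle j_{(l)}(x)\,j_{(l)}(0)\rangle_G~.
\end{equation}
There is no contact term, because $S$ is linear in $\kappa$. We evaluate this expression for the
actions
\begin{equation}\label{Sg}
S=S_E+\frac{1}{2(d-2)!}\sum_{i,k}g_{ik}\int d^dx\,
\epsilon^{\mu_1\dots\mu_d}\epsilon_{m_1\dots m_d}
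\tilde E^{m_1}_{i\mu_1}\tilde E^{m_2}_{k\mu_2}
\tilde E^{m_3}_{\mu_3}\cdots\tilde E^{m_d}_{\mu_d}~,
\end{equation}
with real symmetric $g_{ik}$. These polynomials differ from $S_E$ only in their flavor structure.
They have all the symmetries used in sect.~\ref{lowest}, so that $\beta=0$ in lowest order. We take
$N$ large with $\alpha v^{d-1}$ fixed. For $g_{ik}=0$ eq.~(\ref{G}) gives $v=-ND_sh(0)$.

We first consider a setting with a small parameter. Divide the flavors into identical groups of
fixed size, let $g_{ik}$ connect only flavors of the same group, and keep
\begin{equation}
\lambda_{ik}=g_{ik}v^{d-2}
\end{equation}
fixed and small. A factor $\tilde E$ yields $v\sim N$ if its two spinors are contracted with each
other. Otherwise it shares its flavor loop with another bilinear, which in a two-particle
irreducible diagram costs a power of $N$. In leading order, $F\sim N$, every flavor summed factor
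$\tilde E^m_\mu$ is therefore replaced by its average. By the constraint this average is
$vE^m_\mu$. The groups then decouple and interact internally by
\begin{equation}\label{V}
V=\frac12\sum_{i,k}\lambda_{ik}\big(X^m_{im}X^n_{kn}-X^m_{in}X^n_{km}\big).
\end{equation}
The twist shifts $X^a_{i1}$ by $\partial_1\varphi\,Q^a_i$ and leaves all other components
unchanged. Thus
\begin{equation}\label{j4}
j_{(4)}=-\sum_{i,k}\lambda_{ik}:\!Q^a_i\,X^1_{ka}\!:~.
\end{equation}

The terms $\Phi_l$ with $l\geq3$ are at least cubic in $\lambda$, and so is the effect of the
$\lambda$-dependence of $h$ in eq.~(\ref{F2}). It remains to bound the term with $y_1$ in
eq.~(\ref{sum}). The rotation $x\to-x$ reverses the sign of $\kappa$, so that $F_1'$ and $y_1$ are
odd under this rotation. The second rank tensors $J$ and $\langle X\rangle$ are even. On odd
variations, and for $\lambda=0$, $F_0''$ is therefore the Hessian of $\Tr\ln G$, which is
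invertible. By sect.~\ref{lowest} the first contribution to $F_1'$ comes from $\Phi_2$ and is of
order $\lambda^2$. Hence $F_1'y_1$ is of order $\lambda^4$.

Inserting eq.~(\ref{j4}) in eq.~(\ref{F2}) we obtain, in leading order in $N$,
\begin{equation}\label{bT}
\mu\beta=-\int d^dx\Big\{T(x)\sum_{i,k}\lambda_{ik}^2
+T_{\rm ex}(x)\sum_i\lambda_{ii}^2\Big\}+O(N\lambda^3).
\end{equation}
The contractions with two fermion loops are
\begin{equation}\label{Tdef}
T(x)=\langle X^1_a(x)X^1_b(0)\rangle\langle Q^a(x)Q^b(0)\rangle
+\langle X^1_a(x)Q^b(0)\rangle\langle Q^a(x)X^1_b(0)\rangle,
\end{equation}
where each correlator refers to a single flavor. The contractions with one fermion loop,
$T_{\rm ex}$, exist only for $i=k$.

We next turn to the pure determinant action, $g_{ik}=0$. Expanding $\det X$ around
$v\delta^m_\mu$ gives eqs.~(\ref{V}), (\ref{j4}) with
\begin{equation}\label{lamE}
\lambda_{ik}=\lambda_E=\alpha v^{d-2}\sim N^{-1}\qquad\text{for all }i,k.
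\end{equation}
A term of $j$ with $l$ uncontracted bilinears has a coefficient $\alpha v^{d-l}\sim N^{1-l}$. Its
square contains at most $l$ flavor loops and contributes at most $N^{2-l}$ to eq.~(\ref{F2}).
Exchange contractions, within a vertex or between the vertices, reduce the number of loops.
Finally, $F_1'$ is of order one and $F_0''$ of order $N$, so that the term with $y_1$ is of order
$1/N$. The second order SDE for $S_E$ therefore yields
\begin{equation}\label{bE}
\mu\beta=-N^2\lambda_E^2\int d^dx\,T(x)+O(N^{-1}).
\end{equation}
In contrast to eq.~(\ref{bT}) this is the result of a truncation, as is the lowest order SDE. Ring
diagrams with more vertices are of the same order in $1/N$ and are not included.

The derivatives in the vertex (\ref{V}) are essential. Suppose that the interaction within a group
is instead $\det(\tilde E/v)\,U(\psi,\bar\psi)$, with $U$ a Lorentz scalar without derivatives. For
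$N\to\infty$ the determinant is replaced by $E=1$, and $U[\psi]=U[\psi']$. The twist then enters
$F$ only through the term $-\kappa J^1_m\langle Q^m\rangle$. For a Lorentz invariant state this term
vanishes together with its first variation. For such interactions the order $N$ part of $\mu\beta$
is zero to all orders in $U$.

\section{Correlation function of the Lorentz current}
\label{correlation}

For the evaluation of $T$ we introduce the unit vector $n_\mu=x_\mu/r$ and
\begin{equation}
\rho=1-2n_1^2~,\qquad\sigma=n_an_a=1-n_1^2-n_2^2~,\qquad
u=rh'~,\qquad s=r^2(hh''-h'^2)-hu~.
\end{equation}
In this notation
\begin{equation}\label{W}
W_{ab}=h\,\partial_a\partial_bh-\partial_ah\,\partial_bh
=r^{-2}\big(hu\,\delta_{ab}+s\,n_an_b\big).
\end{equation}
Since $G(-x)=-G(x)$, the connected correlator of two bilinears with matrices $M,M'$ is
$\tr[M\,G(x)M'G(x)]$. Each factor $X^1_a$ adds one half of the difference between the derivatives
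$\partial_a$ of the first and the second propagator. With
$\tr[\gamma^1\gamma^m\gamma^1\gamma^n]=D_s(2\delta_{m1}\delta_{n1}-\delta_{mn})$ one finds
\begin{eqnarray}
\langle X^1_a(x)X^1_b(0)\rangle&=&\frac12\tr\big[\gamma^1\partial_a\partial_bG\,\gamma^1G
-\gamma^1\partial_aG\,\gamma^1\partial_bG\big]
=\frac{D_s}{2}\big(h^2\delta_{ab}-\rho\,r^2W_{ab}\big),\label{XX}\\
\langle Q^a(x)Q^b(0)\rangle&=&\frac14h^2\,\tr\big[\gamma^{a12}\slashed x\gamma^{b12}\slashed x\big]
=\frac{D_s}{4}r^2h^2\big[(2\sigma-1)\delta_{ab}-2n_an_b\big],\label{QQ}\\
\langle X^1_a(x)Q^b(0)\rangle&=&\frac14h^2\,\tr\big[\gamma^1\gamma^a\gamma^{b12}\slashed x
-\gamma^1\slashed x\gamma^{b12}\gamma^a\big]
=\frac{D_s}{2}h^2x_2\,\delta_{ab}~.\label{XQc}
\end{eqnarray}
The fourth correlator follows from eq.~(\ref{XQc}) by $x\to-x$ and has the opposite sign. The last
square bracket in eq.~(\ref{QQ}) has the trace
\begin{equation}
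P=2(d-3)\sigma-(d-2),
\end{equation}
and its contraction with $n_an_b$ is $-\sigma$. Therefore
\begin{equation}\label{T}
T=\frac{D_s^2}{8}r^2h^2\Big\{(h^2-\rho\,hu)P+\rho\,\sigma s-2(d-2)n_2^2h^2\Big\}.
\end{equation}

We denote angular averages by a bar. From $\overline{n_1^2}=1/d$ and
$\overline{n_1^4}=3\,\overline{n_1^2n_2^2}=3/[d(d+2)]$ one obtains
\begin{equation}
\overline P=\frac{(d-2)(d-6)}{d}~,\qquad
\overline{\rho\sigma}=\frac{d-2}{d+2}~,\qquad
\overline{\rho P}=\frac{(d-2)(d^2-6d+4)}{d(d+2)}~,
\end{equation}
and
\begin{equation}\label{Tbar}
\overline T=\frac{D_s^2(d-2)}{8}r^2h^2
\Big\{\frac{d-8}{d}h^2-\frac{d^2-6d+4}{d(d+2)}hu+\frac{s}{d+2}\Big\}.
\end{equation}
The sign of the radial integral becomes visible after completing a square, as in the standard
proof of Hardy's inequality \cite{HLP}. We define
\begin{equation}\label{AB}
A=\int_0^\infty dr\,r^{d+1}h^4>0~,\qquad
B=\int_0^\infty dr\,r^{d+1}h^2\Big(u+\frac{d+2}{4}h\Big)^2\geq0~.
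\end{equation}
Partial integration produces no boundary terms for the profiles (\ref{G}). It gives
\begin{eqnarray}\label{parts}
\int dr\,r^{d+1}h^3u&=&-\frac{d+2}{4}A~,\qquad
\int dr\,r^{d+1}h^2u^2=B+\frac{(d+2)^2}{16}A~,\nonumber\\
\int dr\,r^{d+1}h^2s&=&-\int dr\,r^{d+1}\big[4h^2u^2+(d+4)h^3u\big]=-4B+\frac{d+2}{2}A~.
\end{eqnarray}
With $\omega_d$ the area of the unit sphere in $d$ dimensions we arrive at
\begin{equation}\label{Cd}
-\int d^dx\,T=\frac{D_s^2(d-2)\,\omega_d}{8}
\Big\{\frac{28-d^2}{4d}A+\frac{4}{d+2}B\Big\}.
\end{equation}

For $d\geq6$ the two terms have opposite signs and we make no statement about their sum. For $d=4$
both coefficients are positive.\footnote{The Gaussian $h=\exp(-r^2/2)$ provides a check. It has
$W_{ab}=-h^2\delta_{ab}$, and for $d=4$ eq.~(\ref{Tdef}) becomes
$T=-4h^4[(1+r^2-2x_1^2)(x_1^2+x_2^2)+2x_2^2]$. Integration in cartesian coordinates gives
$-5\pi^2/4$. This agrees with eq.~(\ref{C4}) for $A=1/8$, $B=3/32$.}
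Using $D_s=4$, $\omega_4=2\pi^2$ and the result (\ref{Aex}) for $T_{\rm ex}$ we find
\begin{equation}\label{C4}
-\int d^4x\,T=2\pi^2\Big(3A+\frac83B\Big)~,\qquad
-\int d^4x\,(T+T_{\rm ex})=2\pi^2(4A+2B).
\end{equation}
Together with eqs.~(\ref{bT}) and (\ref{bE}) this establishes eq.~(\ref{main}). We conclude that
in four dimensions the second order contribution to $\mu\beta$ is strictly positive. It cannot be
removed by a choice of the cutoff function, nor by a cancellation between different couplings
$\lambda_{ik}$.

\section{Absence of a hidden symmetry}
\label{symmetry}

The value of $\mu\beta$ is dominated by distances of order $1/\Lambda$, just as the induced Planck
mass. One might suspect that the hidden symmetry is present, and that our regularizations break it
in a way which local counterterms could repair. We now exclude this for the weakly coupled actions
(\ref{Sg}). We take $g_{ii}=0$ and allow any even $d\geq4$.

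Let $\varphi(x^1)$ be an arbitrary function. In linear order it is the mode
$\partial_1w_2-\partial_2w_1$ of \cite{HW}, with $w_2$ depending on $x^1$. For $\lambda=0$ and
$N\to\infty$ the flat solution $y_0$ is stationary for every such twist, and $\Gamma$ is
independent of $\varphi$. The $\varphi$-dependent part of $\Phi_1$ is
$-\int\partial_1\varphi\sum\lambda_{ik}\langle Q^a_i\rangle\langle X^1_{ka}\rangle$. Both factors
vanish for a Lorentz invariant propagator, so that this term and its first variation are zero. In
order $\lambda^2$ the dependence on the twist is thus given by $\Phi_2$ at $y_0$. Per transverse
volume it reads
\begin{equation}\label{Pi}
\Gamma[\varphi]-\Gamma[0]=\frac12\int\frac{dq}{2\pi}\,q^2\,\Pi(q)\,|\varphi(q)|^2~,\qquad
\Pi(q)=-\sum_{i\neq k}\lambda_{ik}^2\int d^dx\,e^{iqx^1}T(x),
\end{equation}
with $\Pi(0)=\mu\beta$. Invariance under shifts of $w_\mu$ would require $\Pi(q)=0$ for all $q$.

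The part of $\Pi$ which is not analytic at $q=0$ is fixed by large distances. We normalize the
spinors canonically and take a cutoff whose effects decay faster than any power of $r$. Up to such
effects $h=1/(\omega_dr^d)$, $u=-dh$ and $s=2dh^2$. We average eq.~(\ref{T}) over the directions
orthogonal to $x^1$, which replaces $n_2^2$ by $(1-z)/(d-1)$, with $z=n_1^2$. This yields
\begin{equation}
T\to\frac{D_s^2}{8\omega_d^4}\,\frac{t(z)}{r^{4d-2}}~,\qquad
t(z)=\frac{d-2}{d-1}\Big[d^2-2d-7-4(d^2-2d-2)z+4d(d-2)z^2\Big].
\end{equation}
In the expansion of the exponential in eq.~(\ref{Pi}) the term of order $2l=3d-2$ has the radial
integral $\int dr/r$. It extends from $1/\Lambda$ to $1/|q|$. The angular average follows from
$\overline{z^{l+1}}=\overline{z^l}\,(2l+1)/(2l+d)$,
\begin{equation}
\overline{z^l\,t}=\overline{z^l}\;\frac{d-2}{d-1}
\Big[d^2-2d-7-\frac{3d-1}{4d-2}\,(d^2-3d-6)\Big]
=\overline{z^l}\;\frac{(d-2)(d^2+d-8)}{2(2d-1)}~.
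\end{equation}
The nonanalytic part of $\Pi$ is therefore
\begin{equation}\label{log}
\Pi_{\rm na}(q)=(-1)^{l+1}\,
\frac{D_s^2\,\overline{z^l}\,(d-2)(d^2+d-8)}{16\,\omega_d^3\,(2d-1)\,(3d-2)!}\;
q^{3d-2}\ln\frac{\Lambda}{|q|}\;\sum_{i\neq k}\lambda_{ik}^2~.
\end{equation}
The coefficient is nonzero for all even $d\geq4$. For $d=4$ one has $\overline{z^5}=21/512$ and
\begin{equation}
\Pi_{\rm na}(q)=\frac{9}{512\,\pi^6\,10!}\;q^{10}\ln\frac{\Lambda}{|q|}\;
\sum_{i\neq k}\lambda_{ik}^2~.
\end{equation}

The coefficient of $\ln|q|$ does not depend on the cutoff. Local counterterms are analytic in $q$
and cannot cancel it. For Minkowski signature the logarithm has a cut, which describes the
production of four massless fermions by the mode $w_\mu$. We conclude that for these actions
$w_\mu$ is not a gauge mode.

\section{Size of $\beta$}
\label{size}

As an illustration we evaluate the truncation (\ref{bE}) for $S_E$ in four dimensions. Without a
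source and for large $N$ the SDE gives the kinetic coefficient $\alpha v^3$. Canonical
normalization therefore implies $\lambda_E=1/v$ and $N^2\lambda_E^2=1/[16h(0)^2]$. No free coupling
is left. For a proper time cutoff at $1/\Lambda^2$ the standard heat kernel expressions are
\begin{equation}
\mu=\frac{N\Lambda^2}{48\pi^2}~,\qquad
h(r)=h(0)\int_0^1d\xi\;2\xi\,e^{-\xi\Lambda^2r^2/4}~,\qquad
h(0)=\frac{\Lambda^4}{64\pi^2}~.
\end{equation}
Jensen's inequality gives $h\geq h(0)\exp(-\Lambda^2r^2/6)$, and thus
$A\geq27h(0)^4/(8\Lambda^6)$. Dropping $B$ in eq.~(\ref{C4}) we find, in leading order in $1/N$,
\begin{equation}
\beta>\frac{6\pi^2A}{16\,h(0)^2\mu}\geq\frac{243}{16384\,N}\approx\frac{0.015}{N}~.
\end{equation}
In this approximation the solar system bound requires $N\gtrsim300$. The number depends on the
cutoff function and on the truncation. The sign, which corresponds to $\gamma>1$, is the same for
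all cutoff functions.

\section{Conclusions}
\label{conclusions}

We have carried the Schwinger-Dyson analysis of spinor gravity one order beyond that of \cite{CW}.
The coupling $\beta$ is the stiffness of a frame that rotates in a plane containing the gradient of
the rotation angle. This twist couples to one component of the Lorentz current. Symmetry forbids a
relevant bilinear in that component, which explains why $\beta$ vanishes in lowest order even when
all bilinears are kept. Symmetry does not forbid a term with four spinors. In four dimensions its
fluctuations generate the positive value (\ref{main}).

For the weakly coupled actions (\ref{Sg}) this result is complete in leading order in $1/N$ and
$\lambda$. These actions are polynomial and invariant under diffeomorphisms and global Lorentz
transformations, and they have $\beta=0$ in lowest order. Hence these properties do not protect
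$\beta$. The logarithm (\ref{log}) shows in addition that local counterterms cannot restore the
shift symmetry of $w_\mu$.

Our statement about the particular action $S_E$ is weaker. It concerns the second order SDE for a
large number of flavors. We have neither summed the higher ring diagrams nor treated a single
irreducible spinor. As in \cite{CW} we work with a cutoff built from the vielbein, and not with a
nonperturbative functional measure.

The agreement with solar system tests is thus not automatic if Lorentz symmetry is only global. It
needs a further ingredient, for example many flavors together with weak derivative interactions
among them. Alternatively, one may impose local Lorentz symmetry from the start, as in the lattice
models of \cite{Lat,VD}.

\appendix
\section{Equal flavors}
\label{equal}

In this appendix we compute $T_{\rm ex}$ for $d=4$. Two of the four contractions of
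$:\!X^1_aQ^a\!:(x)$ with $:\!X^1_bQ^b\!:(0)$ form a single fermion loop. They differ by the
orientation of the loop and are equal by charge conjugation. We label the four propagators, which
all have the argument $x$, by $G_1,\dots,G_4$, and let $\partial^{(l)}$ act on $G_l$. Including the
sign of the loop and a factor $1/2$ for each bilinear,
\begin{equation}\label{A1}
T_{\rm ex}=-\frac18\big(\partial^{(1)}_a-\partial^{(4)}_a\big)
\big(\partial^{(1)}_b-\partial^{(2)}_b\big)
\tr\big[\gamma^1G_1\gamma^1G_2\gamma^{a12}G_3\gamma^{b12}G_4\big].
\end{equation}
Each of the two differences annihilates the product of the four factors $h$. Therefore either both
act on the factors $h$, or both act on the factors $\slashed x$. We split $x=x_\parallel+x_\perp$
into its $12$- and $34$-components and use
\begin{equation}
\gamma^{a12}\slashed x\gamma^{b12}=\gamma^a\slashed\eta\gamma^b~,\qquad
\eta=x_\parallel-x_\perp~.
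\end{equation}
The sums over $a,b=3,4$ obey
\begin{equation}\label{A3}
\gamma^a\gamma^b\gamma^a=0~,\qquad
\gamma^a\slashed\eta\gamma^a=-2\slashed x_\parallel~,\qquad
n_an_b\gamma^a\slashed\eta\gamma^b=-\sigma\slashed x~,\qquad
\gamma^b\gamma^a\slashed\eta\gamma^b\gamma^a=-4\slashed x_\perp~.
\end{equation}

If both differences act on the factors $h$ they produce $h^2W_{ab}$. With
$\slashed x\gamma^1\slashed x\gamma^1\slashed x=(4x_1^2-r^2)\slashed x-2r^2x_1\gamma^1$ and
eq.~(\ref{W}) this part of the differentiated trace is
\begin{equation}
h^2W_{ab}\,\tr\big[\slashed x\gamma^1\slashed x\gamma^1\slashed x\,
\gamma^a\slashed\eta\gamma^b\big]
=4r^2h^2\Big\{2hu\big[2n_1^2+(1-4n_1^2)(1-\sigma)\big]+\rho\,\sigma s\Big\}.
\end{equation}
If both act on the factors $\slashed x$, the terms $\partial^{(1)}_a\partial^{(2)}_b$ and
$\partial^{(4)}_a\partial^{(1)}_b$ vanish by the first identity in eq.~(\ref{A3}). The term
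$\partial^{(4)}_a\partial^{(2)}_b$ gives
\begin{equation}
h^4\,\tr\big[\gamma^1\slashed x\gamma^1\gamma^b\gamma^a\slashed\eta\gamma^b\gamma^a\big]
=16\,r^2\sigma h^4 .
\end{equation}
We take the angular average with $\overline\sigma=1/2$, $\overline{n_1^2(1-\sigma)}=1/6$ and
$\overline{\rho\sigma}=1/3$, and then use eq.~(\ref{parts}). The result is
\begin{equation}\label{Aex}
\overline{T_{\rm ex}}=-r^2h^2\Big(h^2+\frac13hu+\frac16s\Big)~,\qquad
-\int d^4x\,T_{\rm ex}=2\pi^2\Big(A-\frac23B\Big).
\end{equation}

\begin{thebibliography}{99}
\bibitem{HW}A. Hebecker, C. Wetterich, Phys. Lett. {\bf B574} (2003) 269, hep-th/0307109
\bibitem{SG}C. Wetterich, Phys. Rev. {\bf D70} (2004) 105004, hep-th/0307145
\bibitem{CW}C. Wetterich, {\em Invariants and nonlinear fields in Spinor Gravity}, gr-qc/0410132
\bibitem{Ak}K. Akama, Prog. Theor. Phys. {\bf 60} (1978) 1900
\bibitem{AV}D. Amati, G. Veneziano, Phys. Lett. {\bf 105B} (1981) 358
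\bibitem{Cas}B. Bertotti, L. Iess, P. Tortora, Nature {\bf 425} (2003) 374
\bibitem{HS}K. Hayashi, T. Shirafuji, Phys. Rev. {\bf D19} (1979) 3524
\bibitem{BD}J. Beltr\'an Jim\'enez, K. F. Dialektopoulos, JCAP {\bf 01} (2020) 018,
arXiv:1907.10038
\bibitem{CEV}C. D. Carone, J. Erlich, D. Vaman, arXiv:1812.08201
\bibitem{CKP}R. Casadio, I. Kuntz, G. Paci, arXiv:2110.04325
\bibitem{MMOUY}Y. Maitiniyazi, S. Matsuzaki, K. Oda, Y. Uchida, M. Yamada, arXiv:2609.14627
\bibitem{FBJ}M. E. Fisher, M. N. Barber, D. Jasnow, Phys. Rev. {\bf A8} (1973) 1111
\bibitem{Ko}W. Kopczy\'nski, J. Phys. {\bf A15} (1982) 493
\bibitem{LW}J. M. Luttinger, J. C. Ward, Phys. Rev. {\bf 118} (1960) 1417
\bibitem{CJT}J. M. Cornwall, R. Jackiw, E. Tomboulis, Phys. Rev. {\bf D10} (1974) 2428
\bibitem{HLP}G. H. Hardy, J. E. Littlewood, G. P\'olya, {\em Inequalities}
(Cambridge University Press, 1934)
\bibitem{Lat}C. Wetterich, arXiv:1108.1313
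\bibitem{VD}A. A. Vladimirov, D. Diakonov, arXiv:1208.1254
\end{thebibliography}

\end{document}
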